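# Generic Signature Change on the Brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every analytic metric with a generic change from Euclidean to Lorentzian signature is locally a brane between two regular Einstein bulks with arbitrary cosmological constants. We find the free data of the bulks and show that the genericity condition is sharp. We also prove, without symmetry, that brane matter cannot obey the dominant energy condition on the Lorentzian side of a spacelike signature change.

PACS Numbers: 04.50.-h, 04.20.Ex, 04.20.Gz, 98.80.Jk.

This letter addresses the question of which signature-changing geometries can be branes. Mars, Senovilla and Vera [1] observed that a brane may pass from spacelike to timelike with no loss of regularity, and they built a spherically symmetric example between two anti-de Sitter regions. We show that no symmetry is needed. Near a generic point of signature change, *any* analytic metric is the metric of a brane, for *any* two bulk cosmological constants.

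The idea is to grow the bulk from the brane instead of looking for the brane in a given bulk. This cannot be done by solving the usual Cauchy problem, because the brane is characteristic for Einstein's equations exactly where its signature changes. We prescribe instead the induced metric on the brane and the gravitational radiation on a null hypersurface crossing it. The resulting problem is regular whatever the causal character of the brane.

The construction of [1] was extended to Robertson-Walker (RW) branes in static bulks in [2,3], and signature-changing solutions of the volume action were found in [4]. The junction and constraint equations for hypersurfaces of arbitrary character are known [5], but embedding criteria for data of mixed character are still listed as a task for future work in [6]. Rieger [7] embedded a neighbourhood of a transverse, spacelike signature change in a Minkowski space of sufficiently large dimension, reaching codimension one for the flat model. Honda [8] realized generic analytic two-dimensional metrics of mixed type in three-dimensional Minkowski space. For *nondegenerate* analytic metrics, local embeddability as a hypersurface of an Einstein space is the Campbell-Magaard theorem and its extensions [9]. Our first result carries that theorem across the change of signature. We borrow the gauge and the splitting of the field equations from the worldtube-null cone problem [10], whose linear analytic prototype is due to Duff [11], and the majorant technique from Wagschal [12].

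Let $\Sigma$ have dimension $m+1$, with $m\ge2$; the usual brane-world has $m=3$. The metric $h$ induced by a Lorentzian bulk is Riemannian on an open set $\Sigma^E$, Lorentzian on an open set $\Sigma^L$, and of signature $(0,+,\dots,+)$ on the remaining set $S$ of null points. We consider arbitrary symmetric tensors of this kind. Nothing is assumed about $S$ unless stated (the claim in [1] that it is always a spacelike surface was withdrawn in [2]).

Choose a function $v$ with spacelike level sets, and coordinates $x^A$, $A=1,\dots,m$, constant along their orthogonal curves. Then
$$
h=N(v,x)\,dv^2+q_{AB}(v,x)\,dx^Adx^B, \tag{1}
$$
with $q$ positive definite and $S=\{N=0\}$. Capital indices are moved with $q$. We write $\theta_{AB}=\frac12\partial_vq_{AB}$, and $\theta$ for its trace, the expansion.

Suppose $\Sigma$ is a hypersurface of a spacetime. At a point of $S$ exactly one null vector $\ell$ is orthogonal to the slice and has $g(\ell,\partial_v)=1$. It is transverse to $\Sigma$, and it extends with the same properties to nearby points of $\Sigma$. Carrying $v,x^A$ along the geodesics of $\ell$, with affine parameter $y$, gives
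$$
g=2\,dv\,dy+f\,dv^2+2b_A\,dv\,dx^A+\gamma_{AB}\,dx^Adx^B,\qquad (f,b,\gamma)|_{y=0}=(N,0,q). \tag{2}
$$
Conversely, (2) is Lorentzian whenever $\gamma$ is positive definite. Its inverse has $g^{vy}=1$, $g^{vv}=g^{vA}=0$, $g^{AB}=\gamma^{AB}$, $g^{yA}=-\gamma^{AB}b_B$ and $g^{yy}=\gamma^{AB}b_Ab_B-f$. On $\Sigma$ we set
$$
\kappa=\tfrac12\partial_yf,\qquad \zeta_A=\tfrac12\partial_yb_A,\qquad \chi_{AB}=\tfrac12\partial_y\gamma_{AB},\qquad \chi=\chi^A{}_A .
$$

By a *brane* we mean the common boundary of two regions, smooth up to that boundary, which satisfy $G_{\mu\nu}+\Lambda^\pm g_{\mu\nu}=0$ and are matched with a continuous metric. Near a null point this amounts to two solutions of the form (2) with the same $h$, one used for $y\ge0$ and the other for $y\le0$.

We set the gravitational coupling to one and denote jumps across $y=0$ by brackets. The Einstein tensor then has a singular part $\delta(y)\tau^{\mu\nu}$, obtained by keeping the terms $\partial_y^2g_{\mu\nu}\to[\partial_yg_{\mu\nu}]\,\delta(y)$, as in [5]. It is tangent to $\Sigma$ and regular at $S$:
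$$
\tau^{vv}=-[\chi],\qquad \tau^{vA}=[\zeta^A],\qquad \tau^{AB}=-[\kappa]\,q^{AB}+N\big([\chi^{AB}]-[\chi]\,q^{AB}\big). \tag{3}
$$

Call $p\in S$ *ordinary* if $dN\neq0$ or $\theta\ne0$ at $p$. We show below that this does not depend on the slicing. Since $\det h=N\det q$, all *transverse* signature changes, those with $d(\det h)\neq0$, are ordinary.

**Result 1.** *Let $h$ be analytic near $p\in S$.*

*(i) If $p$ is ordinary then, for any real $\Lambda^+$ and $\Lambda^-$, a neighbourhood of $p$ in $(\Sigma,h)$ is a brane between two analytic Einstein regions with these cosmological constants, and with $\tau|_p\neq0$.*

*(ii) If $p$ is not ordinary, there is an analytic metric which agrees with $h$ to first order at $p$, changes signature at $p$, and is not induced near $p$ on a hypersurface of any smooth Einstein spacetime.*

Thus the hypothesis in (i) is the weakest possible condition on $h$ and its first derivatives at $p$. The only restriction on a signature change derived in [2] from the existence of a bulk was the uniqueness of the degeneration direction. Part (i) says that at ordinary points of analytic metrics there is no other, even after imposing the field equations. The degeneration direction may be tangent to $S$, and if $\theta\neq0$ the set $S$ may even branch.

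For the RW branes in anti-de Sitter bulks, the Hubble function necessarily diverges at $S$ [3]. Such apparent singularities are not a general feature of branes. The analytic metric
$$
h=-v\,dv^2+\cosh^2\!\big(\tfrac23v^{3/2}\big)\,d\Omega^2_{S^3}
$$
joins a half four-sphere to half of de Sitter space [13], and has constant curvature on both sides. By Result 1 it is a brane near each point of its equator.

How many bulks are there for a given $h$? The next result gives the general solution. It holds along a whole slice, which may be compact, and puts no condition on the sign of $N$.

**Result 2.** *Let (1) be analytic near the slice $C=\{v=0\}$, and let $\Lambda$ be real. Choose the following analytic data:*

*(a) a family $\hat\gamma(y)$ of Riemannian metrics on $C$, defined near $y=0$, with $\hat\gamma(0)=q|_C$ and with volume element independent of $y$;*

*(b) a one-form $\zeta_0$ and a function $\chi_0$ on $C$, such that $\theta-N\chi_0$ has no zeros on $C$.*

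*Then, near $C$, there is a unique analytic solution (2) of $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$ such that $\gamma|_{v=0}$ is conformal to $\hat\gamma$ and $(\zeta,\chi)|_C=(\zeta_0,\chi_0)$.*

The case of cosmological interest is $C\subset S$, where the signature changes at an instant. The condition in (b) is then $\theta\ne0$, which holds for the branes of [1] and for all their small perturbations. Since the form (2) can always be reached, two copies of the data (a), (b) parametrize *all* analytic branes with metric $h$ near $C$. For $m=3$, (a) consists of five free functions of four variables, one for each polarization of the bulk graviton. By (3), $\tau^{vv}$ and $\tau^{vA}$ can be given any analytic values on $C$. Equation (6) below then fixes the stresses there:
$$
2\theta\,\tau^{AB}=\tau^{vv}\,(\partial_vN)\,q^{AB}.
$$

Although the geometry is so little restricted, the matter is strongly constrained. On $\Sigma^L$ put $\alpha=\sqrt{-N}$. Observers orthogonal to the slices measure the energy density, flux and stress
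$$
\varrho=\alpha\,\tau^{vv},\qquad J^A=\tau^{vA},\qquad \Pi^{AB}=\tau^{AB}/\alpha ,
$$
any brane tension being included. The following result does not use analyticity, and $N$ may vanish to any order at $S$, finite or infinite.

**Result 3.** *Consider a brane on which, near a point $p$ of the slice $v=0$, we have $N=0$ for $v=0$ and $N<0$ for $v>0$. Suppose that for some constant $k$*
$$
|J|+|\Pi|\le k\,|\varrho|\qquad\text{for } v>0 \text{ near } p. \tag{4}
$$
*Then $\tau=0$ for $v\ge0$ near $p$, and $\Lambda^+=\Lambda^-$.*

The dominant energy condition implies (4). Hence it must fail in the *Lorentzian* phase, arbitrarily close to a spacelike signature change, unless the brane is empty there. Pure tension was excluded in [1,2]. At a spacelike $S$, Result 3 also excludes dust, radiation, Maxwell fields, minimally coupled scalar fields with non-negative potential, and any mixture of these with a positive tension.

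The conclusion would be false with the weak or strong energy condition in place of (4). Both hold in the RW model of [3], where the ratio of pressure to density diverges at $S$. Result 3 also differs from the algebraic failure of the dominant condition on spacelike shells [14], since it concerns the timelike side.

We now prove the Results, starting with the constraint equation on $\Sigma$. The normal $n=dy$ has $\vec n=\partial_v-N\partial_y$ and squared norm $-N$. Its second fundamental form $K_{ab}=-\Gamma^y_{ab}$ is
$$
K_{vv}=-\tfrac12\partial_vN-N\kappa,\qquad K_{vA}=-\tfrac12\partial_AN-N\zeta_A,\qquad K_{AB}=\theta_{AB}-N\chi_{AB}. \tag{5}
$$
Where $N\neq0$, the Gauss equation and the scalar curvature of (1) read
$$
2G(\vec n,\vec n)=NR_h+\frac2N\big(K_{vv}K^A{}_A-K_{vA}K_v{}^A\big)+(K^A{}_A)^2-K_{AB}K^{AB},
$$
$$
NR_h=NR_q-\Delta N+\frac{|DN|^2}{2N}+\frac{\theta\,\partial_vN}{N}-2\partial_v\theta-\theta^2-\theta_{AB}\theta^{AB},
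$$
where $D$, $\Delta$ and $R_q$ refer to $q$. On inserting (5), all terms in $1/N$ cancel. For $H=(G+\Lambda g)(\vec n,\vec n)$ we obtain
$$
2H=-2(\theta-N\chi)\,\kappa+\chi\,\partial_vN-2\zeta^A\partial_AN-2{\cal O}+NQ, \tag{6}
$$
with
$$
{\cal O}=\partial_v\theta+\theta_{AB}\theta^{AB}+\tfrac12\Delta N,
$$
$$
Q=R_q-2\Lambda-2\zeta_A\zeta^A-2\theta\chi+2\theta^{AB}\chi_{AB}+N(\chi^2-\chi_{AB}\chi^{AB}).
$$
Both sides of (6) are polynomials in $\gamma^{-1}$ and in the metric functions and their derivatives. Hence (6) holds for every metric (2), also where $N=0$. The key point is that $H=0$ can be solved algebraically for $\kappa$ if $\theta-N\chi\ne0$.

Next we need an existence theorem that admits this nonlinear boundary condition. Let $z=(v,y,x)$, let $u$ be vector valued and let $f$ be a scalar. Denote by ${\cal J}$ the list formed by $z$, $u$, $f$, all their first derivatives *except* $\partial_vf$, and
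$$
\partial_y^2u,\quad \partial_v\partial_Au,\quad \partial_y\partial_Au,\quad \partial_A\partial_Bu,\quad \partial_y\partial_Af .
$$

**Lemma.** *Consider the problem*
$$
\partial_v\partial_yu=F_1({\cal J}),\qquad \partial_y^2f=F_2({\cal J}), \tag{7}
$$
$$
u|_{y=0}=u_1,\qquad u|_{v=0}=u_2,\qquad f|_{y=0}=f_1,\qquad \partial_yf|_{y=0}=B\big(v,x,\partial_yu|_{y=0}\big),
$$
*with $u_1=u_2$ at $v=y=0$. Assume that $u_1,u_2,f_1$ are analytic at the origin, and that $B,F_1,F_2$ are analytic at the values which the data assign to their arguments there. Then there is a unique analytic solution near the origin.*

*Proof.* Let $I_v$ and $I_y$ denote integration from $v=0$ and from $y=0$. Take as unknown $\Phi=(\phi,\psi)=(\partial_v\partial_yu,\partial_y^2f)$. The data are attained precisely when
$$
u=u_1+u_2-u_1|_{v=0}+I_vI_y\phi,\qquad f=f_1+y\,B\big(v,x,(\partial_yu_2+I_v\phi)|_{y=0}\big)+I_y^2\psi .
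$$
Every entry of ${\cal J}$ is then an analytic function of $z$ and of finitely many quantities $T\Phi$. Each $T$ is a nonempty product of the operators
$$
I_v,\quad I_y,\quad \partial_yI_v,\quad \partial_AI_v,\quad \partial_AI_y, \tag{8}
$$
possibly followed by restriction to $y=0$. All the $T\Phi$ vanish at $z=0$. So (7) becomes $\Phi={\cal F}(z,\{T\Phi\})$, with ${\cal F}$ analytic near zero.

Write $\ll$ for majorization of Taylor coefficients, and put
$$
\Theta(t)=\frac1{16}\sum_{j\ge0}\frac{t^j}{(j+1)^2},\qquad (\xi_v,\xi_y,\xi_A)=(\epsilon^{-3},\epsilon^{-2},\epsilon^{-1}),\qquad 0<\epsilon\le\tfrac14 .
$$
Let $\|\Phi\|$ be the least $c$ such that every component of $\Phi$ is $\ll c\,\Theta(\xi\cdot z)$. Series of finite norm converge near the origin and form a Banach space. The inequality
$$
\sum_{i=0}^j\frac1{(i+1)^2(j-i+1)^2}\le\frac{8}{(j+2)^2}\,\frac{\pi^2}{6}
$$
gives $\Theta^2\ll\Theta$, so the norm is submultiplicative. Therefore substitution into the power series of ${\cal F}$ is well defined and Lipschitz on arguments of small norm, with radius and Lipschitz constant independent of $\epsilon$.

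The primitive $\Theta_1=\int_0^t\Theta$ satisfies $\Theta_1\ll4\Theta$, and $I_j\Theta(\xi\cdot z)\ll\xi_j^{-1}\Theta_1(\xi\cdot z)$. Hence $\|I_j\|\le4/\xi_j$ and $\|\partial_iI_j\|\le\xi_i/\xi_j$, so each operator in (8) has norm at most $\epsilon$. Restriction to $y=0$ does not increase norms. Also $\|1\|=16$ and $\|z\|\le64\epsilon$.

It follows that, for small $\epsilon$, the map $\Phi\mapsto{\cal F}(z,\{T\Phi\})$ sends the ball $\|\Phi-{\cal F}(0)\|\le1$ into itself with Lipschitz constant $O(\epsilon)$. Its fixed point is a solution. Any analytic solution has $\Phi(0)={\cal F}(0)$, and Cauchy's estimates give $\|\Phi-\Phi(0)\|\to0$ as $\epsilon\to0$. Any two solutions therefore lie in this ball for small $\epsilon$, and coincide. ∎

*Proof of Result 2.* Put $E_{\mu\nu}=R_{\mu\nu}-(2\Lambda/m)g_{\mu\nu}$, so that $G+\Lambda g=E-\frac12({\rm tr}E)\,g$. Up to terms quadratic in first derivatives,
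$$
2R_{\mu\nu}=g^{\rho\sigma}\big(\partial_\rho\partial_\mu g_{\sigma\nu}+\partial_\rho\partial_\nu g_{\sigma\mu}-\partial_\rho\partial_\sigma g_{\mu\nu}-\partial_\mu\partial_\nu g_{\rho\sigma}\big). \tag{9}
$$

To see which derivatives occur in each equation, give $f,b,\gamma$ the weights $2,1,0$, and give $\partial_v,\partial_A,\partial_y$ the weights $1,0,-1$. The weight of $g_{\mu\nu}$ is then its number of indices $v$ minus its number of indices $y$, and $g^{\mu\nu}$ has the opposite weight. Hence every monomial of $R_{\mu\nu}$ has the weight that this rule assigns to the lower indices $\mu\nu$. Each monomial contains either one second derivative or two first derivatives, multiplied by undifferentiated factors of non-negative weight.

The components $E_{AB}$, $E_{vA}$ and $E_{vy}$ have weight at most 1. So their second derivatives have weight at most 1, and their first derivatives have weight at most 2. All of these belong to ${\cal J}$, with $u=(\gamma,b)$, except for $\partial_v\partial_yu$ and $\partial_y^2f$. From (9),
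$$
\begin{aligned}
E_{AB}&=-\partial_v\partial_y\gamma_{AB}+\dots,\\
2E_{vA}&=-\partial_v\partial_yb_A-\gamma^{BC}b_C\,\partial_v\partial_y\gamma_{AB}+\dots,\\
2E_{vy}&=\partial_y^2f-\gamma^{AB}\partial_v\partial_y\gamma_{AB}+\dots,
\end{aligned}
$$
where the dots are analytic functions of ${\cal J}$. This system is triangular, so the equations
$$
E_{AB}=E_{vA}=E_{vy}=0 \tag{10}
$$
have the form (7). No division by $N$ has been made.

We turn to the data. The components $E_{yy}$ and $E_{yA}$ have weights $-2$ and $-1$, so they contain neither $f$ nor any $v$-derivative. They can therefore be solved within the hypersurface $v=0$. There we write $\gamma=\Omega^2\hat\gamma$, and $E_{yy}=0$ is the Raychaudhuri equation
$$
4m\,\partial_y^2\Omega+{\rm tr}\big[(\hat\gamma^{-1}\partial_y\hat\gamma)^2\big]\,\Omega=0 .
$$
We solve it with $\Omega=1$ and $\partial_y\Omega=\chi_0/m$ at $y=0$. By (9) and the weights, $E_{yA}$ equals $\frac12\partial_y^2b_A$ plus an affine function of $(b,\partial_yb)$ with coefficients determined by $\gamma|_{v=0}$. We solve the linear ordinary differential system $E_{yA}=0$ with $b=0$ and $\partial_yb=2\zeta_0$ at $y=0$. This determines an analytic $u_2$.

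On $y=0$ we take $u_1=(q,0)$ and $f_1=N$. We let $B$ be the value of $2\kappa$ given by $H=0$ in (6). It is a function of $v$, $x$ and $\partial_yu=2(\chi_{AB},\zeta_A)$, and it is analytic by (b). The Lemma now gives a metric near each point of $C$ which satisfies (10), has $E_{yy}=E_{yA}=0$ on $v=0$, and has $H=0$ on $y=0$.

It remains to show that $U=(E_{yy},E_{yA})$ and $Z=E_{vv}$ vanish. By (10), ${\rm tr}E=g^{yy}E_{yy}+2g^{yA}E_{yA}$ does not involve $Z$. The components $\nu=y,A$ of the Bianchi identity $\nabla^\mu E_{\mu\nu}=\frac12\partial_\nu{\rm tr}E$ take the form
$$
\partial_vU={\cal L}_1(U,\partial_yU,\partial_AU,Z). \tag{11}
$$
The component $\nu=v$ says that $\partial_yZ-\frac12\partial_v{\rm tr}E$ is linear in $U$ and $Z$. Eliminating $\partial_vU$ with (11), and writing out $H=0$, we get
$$
\partial_yZ={\cal L}_2(U,\partial_yU,\partial_AU,Z),\qquad Z|_{y=0}=-\tfrac12N^2E_{yy}|_{y=0}. \tag{12}
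$$
Both ${\cal L}_i$ are linear and homogeneous, with analytic coefficients.

We know that $U=O(v)$. If $U=O(v^j)$, then (12) is a linear ordinary differential equation for $Z$ whose source and initial value are $O(v^j)$. So $Z=O(v^j)$, and (11) gives $U=O(v^{j+1})$. By induction and analyticity, $U=Z=0$.

Every condition we imposed is necessary, so the solution is unique near each point of $C$. The problem is covariant under changes of the $x^A$, so the local solutions have the same germs at common points of $C$. Take their domains to be products of a chart of $C$ with a disc centred at the origin of the $(v,y)$ plane. By analyticity they agree on overlaps, and they define a metric on a neighbourhood of $C$. ∎

*Proof of Result 1.* Place $p$ at the origin. By (5), $K|_p$ is the same for all metrics (2), so it is a tensor determined by $h$ and by the degeneration vector $\partial_v|_p$. Replace $v$ by $v'=v-s_Ax^A$, with constant $s_A$. At $p$ the new slice is spanned by the vectors $\partial_A+s_A\partial_v$, whose scalar products are still $q_{AB}$, and $\partial_{v'}=\partial_v$. The new slices are therefore spacelike near $p$. Their expansion at $p$ is the trace of $K$ on these vectors:
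$$
\theta'=\theta-s^A\partial_AN-\tfrac12\,s_As^A\,\partial_vN . \tag{13}
$$
Every spacelike hyperplane at $p$ arises in this way. Thus $p$ is ordinary if and only if *some* slicing has nonzero expansion at $p$, which is an invariant statement.

For (i), use such a slicing. Condition (b) holds near $p$ for any $\chi_0$, because $N(p)=0$. Apply Result 2 once with $\Lambda^+$ and $\chi_0=0$, and once with $\Lambda^-$ and $\chi_0=1$. All components of the two metrics agree at $y=0$, so their halves $y\ge0$ and $y\le0$ form a continuous bulk. By (3), $\tau^{vv}=1$ at $p$.

For (ii), we have $N=\theta=0$ and $dN=0$ at $p$. Then (6) gives $G(\vec n,\vec n)=-{\cal O}$ at $p$ in any ambient spacetime. Since $\vec n$ is null there, an Einstein bulk requires ${\cal O}(p)=0$.

Take the $x^A$ orthonormal at $p$, and replace $N$ by $N+M(|x|^2-v^2)$. This preserves $h$ to first order at $p$ and adds $mM$ to ${\cal O}(p)$. For large $M$, the new $N$ takes both signs in every neighbourhood of $p$, and ${\cal O}(p)>0$. The new metric therefore has no Einstein bulk, nor any bulk obeying the null energy condition. ∎

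*Proof of Result 3.* We adapt the conservation theorem of [15] to a lapse that vanishes on the initial slice. For $v>0$, $\tau^{ab}/\alpha$ is Israel's surface tensor [16]. It is divergence-free by the Codazzi equation, because both regions are Einstein. The $v$ component of this law is
$$
\partial_v(\sqrt q\,\varrho)+\partial_A(\sqrt q\,\alpha J^A)=-\sqrt q\,\big(J^A\partial_A\alpha+\Pi^{AB}\theta_{AB}\big). \tag{14}
$$

The derivative $\partial_v\alpha$, which may diverge at $S$, does not appear. The derivatives $\partial_A\alpha$ are bounded near $p$, by Glaeser's argument [17]. Indeed, let $w=-N\ge0$. For a sufficiently large constant $M$, Taylor's formula at fixed $v$ gives
$$
0\le w(x-\partial_xw/M)\le w(x)-|\partial_xw|^2/(2M),
$$
uniformly near $p$. Hence $|\partial_x\alpha|^2\le M/2$.

By (4), the vector field $\sqrt q\,(\varrho,\alpha J^A)$ vanishes wherever $\varrho$ does. Its product with ${\rm sgn}\,\varrho$ is therefore locally Lipschitz for $v>0$. From (4) and (14), almost everywhere,
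$$
\partial_v(\sqrt q\,|\varrho|)+\partial_A\big(\sqrt q\,\alpha J^A\,{\rm sgn}\,\varrho\big)\le c\,\sqrt q\,|\varrho|
$$
for some constant $c$.

Let ${\cal E}(v)$ be the integral of $\sqrt q\,|\varrho|$ over the ball $|x|\le r-\beta v$, with $p$ at the origin and $r$ small. For large $\beta$, (4) makes the outward flux through the side of this cone non-negative. Gronwall's inequality gives ${\cal E}(v)\le e^{cv}{\cal E}(v_0)$ for $0<v_0<v$. But $\varrho=-\alpha[\chi]$ tends to zero uniformly at $v=0$. Letting $v_0\to0$, we find $\varrho=0$ in the cone, and then $\tau=0$ by (4).

Since $N\ne0$ for $v>0$, (3) gives successively $[\chi]=[\zeta_A]=0$, $[\kappa]=0$ and $[\chi_{AB}]=0$. The jump of (6) then reads $N[\Lambda]=0$. ∎

The bulks of Results 1 and 2 are analytic and local. We close with an explicit family of inhomogeneous branes which needs only smoothness and is global. It exploits the known link between hypersurfaces of two different space forms and conformal flatness, and its Lorentzian phase is of Stephani type [18].

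Regard $AdS_5$, with $\Lambda=-6\lambda^2$, as the universal cover of the quadric $-|\sigma|^2+|\eta|^2=-\lambda^{-2}$, where $(\sigma,\eta)\in\mathbb R^2\times\mathbb R^4$. The spherical brane of [1] has the form
$$
X_0=\big(\sigma(v),\,a(v)\,x\big),\qquad x\in S^3,
$$
with $\sigma\cdot\dot\sigma=a\dot a$. Its metric is $N_0\,dv^2+a^2|dx|^2$, where $N_0=\dot a^2-|\dot\sigma|^2$.

Take any smooth curve $\omega(v)$ in $\mathbb R^4$ with $a|\omega|<1$, supported in a compact interval around the signature change on which $a>0$. The linear map
$$
{\cal A}(v):(\sigma',\eta')\mapsto\big((\omega\cdot\eta')\,\dot\sigma,\ (\dot\sigma\cdot\sigma')\,\omega\big)
$$
belongs to $so(2,4)$. Solve $\dot L=L{\cal A}$ starting from the identity, and set $X=L(v)X_0$. With $W=1+a\,\omega\cdot x$ and $\omega^\top=\omega-(\omega\cdot x)x$, we find
$$
L^{-1}dX=W\,(\dot\sigma,\dot a\,x)\,dv+\big(0,\ a\,(dx+\dot a\,\omega^\top dv)\big),
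$$
and therefore
$$
h=W^2N_0\,dv^2+a^2\,\big|dx+\dot a\,\omega^\top dv\big|^2. \tag{15}
$$

Since (15) does not contain $\lambda$, using the same $\omega$ in the two anti-de Sitter spaces of [1] gives isometric hypersurfaces. On both sides the transverse null vector is $\ell=L\ell_0/W$, where $\ell_0$ is that of the spherical brane, so the matching remains continuous.

The brane of [1] has umbilical ends, so its closure in the conformal completion is a compact embedded hypersurface transverse to infinity. For small $\omega$, $X$ is a $C^1$-small deformation of it which moves the ends by isometries. It is therefore still embedded and still divides the space in two. We obtain a global regular bulk with four additional free functions $\omega(v)$.

The matter on this brane is easily found. As $L$ is constant on each slice, $\chi_{AB}$ is its spherical value divided by $W$. The mixed components of $K$, between the slices and their orthogonal direction, still vanish. By (3) and (5), the matter in $\Sigma^L$ is a perfect fluid with the same density $\varrho(v)$ as on the spherical brane. The expansion is now $\theta=3W\dot a/a$. Wherever $\dot a\neq0$, and in particular near $S$, (14) relates the pressure $P$ to its spherical value $P_0$:
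$$
\varrho+P=\frac{\varrho+P_0}{1+a\,\omega\cdot x}.
$$
The pressure is thus inhomogeneous along an axis that may turn arbitrarily in time.

As in [1], the brane matter in all our constructions is read off from the geometry, and Result 3 restricts any model proposed for it. We have not settled whether analyticity can be dropped from Results 1(i) and 2, nor which of their local bulks extend to asymptotically anti-de Sitter spacetimes.

---

[1] M. Mars, J. M. M. Senovilla and R. Vera, *Phys. Rev. Lett.* **86**, 4219 (2001), gr-qc/0012099.

[2] M. Mars, J. M. M. Senovilla and R. Vera, *Phys. Rev. D* **76**, 044029 (2007), arXiv:0705.3380.

[3] M. Mars, J. M. M. Senovilla and R. Vera, *Phys. Rev. D* **77**, 027501 (2008), arXiv:0710.0820.

[4] G. W. Gibbons and A. Ishibashi, *Class. Quantum Grav.* **21**, 2919 (2004).

[5] M. Mars and J. M. M. Senovilla, *Class. Quantum Grav.* **10**, 1865 (1993); M. Mars, *Gen. Rel. Grav.* **45**, 2175 (2013).

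[6] G. Sánchez-Pérez, *Abstract null hypersurfaces and characteristic initial value problems in General Relativity*, arXiv:2604.19668.

[7] N. E. Rieger, *Embedding signature-changing manifolds: a braneworld and Kaluza-Klein perspective*, arXiv:2508.08662.

[8] A. Honda, *Isometric deformations of mixed type surfaces in Lorentz-Minkowski space*, arXiv:1908.01967.

[9] J. E. Campbell, *A Course of Differential Geometry* (Clarendon, Oxford, 1926); L. Magaard, Ph.D. thesis, Kiel (1963); E. Anderson and J. E. Lidsey, *Class. Quantum Grav.* **18**, 4831 (2001); F. Dahia and C. Romero, *J. Math. Phys.* **43**, 5804 (2002).

[10] L. A. Tamburino and J. Winicour, *Phys. Rev.* **150**, 1039 (1966); J. Winicour, arXiv:1105.3493; *Phys. Rev. D* **87**, 124027 (2013).

[11] G. F. D. Duff, *Can. J. Math.* **10**, 127 (1958).

[12] C. Wagschal, *J. Math. Pures Appl.* **58**, 309 (1979).

[13] J. B. Hartle and S. W. Hawking, *Phys. Rev. D* **28**, 2960 (1983); G. Ellis, A. Sumeruk, D. Coule and C. Hellaby, *Class. Quantum Grav.* **9**, 1535 (1992).

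[14] H. Maeda, *Energy conditions for non-timelike thin shells*, arXiv:2306.07326.

[15] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Sec. 4.3.

[16] W. Israel, *Nuovo Cimento B* **44**, 1 (1966).

[17] G. Glaeser, *Ann. Inst. Fourier* **13**, 203 (1963).

[18] M. do Carmo and M. Dajczer, *Proc. Amer. Math. Soc.* **86**, 115 (1982); H. Stephani, *Commun. Math. Phys.* **4**, 137 (1967).
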